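\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=29mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\cone}{cone}
\newcommand{\RHom}{\mathbf R\!\Hom}
\newcommand{\sHom}{\mathcal H\mathit{om}}
\newcommand{\RsHom}{\mathbf R\sHom}
\newcommand{\D}{\mathbf D}
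\newcommand{\fg}{\mathrm{fg}}
\newcommand{\coh}{\mathrm{coh}}
\newcommand{\Lex}{\operatorname{Loc}_{\mathrm{ex}}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\T}{\mathsf T}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\setlist[enumerate]{label=(\roman*),leftmargin=*}

\title[The relative telescope-type conjecture]{A Proof of the Relative Telescope-Type Conjecture:\\
Generation and Its Length in\\ Bounded-Below Derived Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $W$ be a specialization-closed subset of a noetherian scheme. We prove that every bounded-below complex with coherent cohomology supported in $W$ is built from bounded complexes supported in $W$ by cones, summands, and the coproducts which exist in the bounded-below category. Hence the thick Hom-submodules closed under these coproducts are classified by their supports. The affine case settles Zhu's relative telescope-type conjecture for all commutative noetherian rings. We also measure the length of the construction. If $W$ has dimension $d$, every object is an extension of $d+1$ complexes of coherent sheaves, and this number is optimal for every $d$. In general $\omega_1$ rounds of coproducts suffice, and over a suitable regular noetherian domain no countable ordinal does. Finally, the conjecture becomes false if the Hom action is omitted.
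\end{abstract}
\maketitle

\section{Introduction}

Fix a commutative noetherian ring $R$. By a theorem of Neeman, a smashing subcategory of $\D(R)$ is determined by its support and is generated by the perfect complexes it contains \cite{Neeman92}. Zhu \cite{Zhu} has asked for a counterpart in the categories $\D^-_{\fg}(R)$ and $\D^+_{\fg}(R)$ of half-bounded complexes with finitely generated cohomology, where few coproducts exist. For $\D^-_{\fg}(R)$, such a statement is deduced in \cite[Proposition~3.3]{Zhu} from work of Matsui--Takahashi \cite{MT17}.

In $\D^+_{\fg}(R)$, the role of the compact objects is played by the bounded complexes. The role of the tensor ideals is played by the thick Hom-submodules of \cite{ZhuSpectra}, that is, the thick subcategories stable under $\RHom_R(A,-)$ for all $A\in\D^-_{\fg}(R)$. The \emph{relative telescope-type conjecture} \cite[Conjecture~2.11]{Zhu} predicts that a thick Hom-submodule closed under existing coproducts is generated, as such, by its bounded objects. Write $\Lex$ for closure under shifts, cones, summands and existing coproducts. By \cite[Theorem~6.4]{Zhu}, the conjecture amounts to the equality
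\begin{equation}\label{eq:question}
 \D^+_{\fg,W}(R)=\Lex(\D^b_{\fg,W}(R))
\end{equation}
for all specialization-closed $W\subseteq\Spec R$. Zhu proves \eqref{eq:question} when $W$ has finite dimension or is a disjoint union of such sets, and for algebras over domains of finite character which carry a suitable locally dualizing complex \cite[Theorems~5.1 and~7.5, Corollary~8.2]{Zhu}. The general case is left open there.

Is any hypothesis on dimension or duality needed? We show that none is, and that the scheme need not be affine.

\begin{maintheorem}\label{main:generation}
Let $X$ be a noetherian scheme. For every specialization-closed $W\subseteq X$,
\[
 \D^+_{\coh,W}(X)=\Lex(\D^b_{\coh,W}(X)).
\]
The thick Hom-submodules $\cS\subseteq\D^+_{\coh}(X)$ closed under existing coproducts are exactly these subcategories, and each satisfies
\[
 \cS=\D^+_{\coh,\Supp\cS}(X)=\Lex(\cS\cap\D^b_{\coh}(X)).
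\]
In particular, the relative telescope-type conjecture holds for every commutative noetherian ring.
\end{maintheorem}

Why does noetherian induction not give this at once? After a generic point has been removed from the support of a complex $C$, each $H^i(C)$ lives on a smaller closed set, but the union of these sets may still be dense. The induction hypothesis then applies only to the layers of an infinite filtration of $C$, and the usual telescope of that filtration leaves the category. Our main tool is Proposition~\ref{prop:tower}. It compares a decreasing filtration of $C$ with the increasing filtration by truncations, and expresses $C$ as the fiber of a map between two coproducts which do exist. The argument is an Eilenberg swindle. One of its two shift operators already appears in \cite[Proposition~8.6]{Zhu}. The decreasing filtration comes from the Koszul argument of \cite[Lemma~7.3]{Zhu}, applied to unbounded complexes.

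How long is the resulting construction? Let $\cM_W$ consist of the objects represented by bounded-below complexes of coherent sheaves supported in $W$. Put $\cM_W^{(0)}=0$, and let $\cM_W^{(n+1)}$ consist of the objects $C$ in triangles $Q\to C\to C'\to Q[1]$ with $Q\in\cM_W$ and $C'\in\cM_W^{(n)}$. We omit $W$ when it is the whole scheme. Put also $\cL_0=\D^b_{\coh}(X)$. For an ordinal $\alpha>0$, let $\cL_\alpha$ be the thick subcategory generated by the existing coproducts of objects of $\bigcup_{\beta<\alpha}\cL_\beta$.

\begin{maintheorem}\label{main:length}
Let $X$ be a noetherian scheme and $W\subseteq X$ specialization closed.
\begin{enumerate}
\item If $\dim\overline{\{x\}}\leq d<\infty$ for all $x\in W$, then $\D^+_{\coh,W}(X)=\cM_W^{(d+1)}$.
\item For every $d\geq1$ there are a noetherian domain $R$ of dimension $d$ and an object of $\D^+_{\fg}(R)$ which is not a summand of any object of $\cM^{(d)}$.
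\item One has $\D^+_{\coh}(X)=\bigcup_{\alpha<\omega_1}\cL_\alpha$.
\item There is a regular noetherian domain $R$ with $\cL_\alpha\neq\D^+_{\fg}(R)$ for all $\alpha<\omega_1$.
\end{enumerate}
\end{maintheorem}

Positselski--Schn\"urer \cite{PS21} asked when complexes of finite modules account for all complexes with finite cohomology. Zhu found a bounded-below counterexample over a ring of infinite dimension \cite[Theorem~8.3]{Zhu}. Part (ii) gives one in dimension one, and by (i) there is none in dimension zero. To prove (ii) and (iv), we tensor together extensions of the kind used by Zhu, indexed by the vertices of a well-founded tree.

It remains to ask whether the Hom action can be dropped from Theorem~\ref{main:generation}.

\begin{maintheorem}\label{main:action}
A commutative noetherian ring $R$ is regular if and only if every thick subcategory of $\D^+_{\fg}(R)$ closed under existing coproducts has the form $\D^+_{\fg,W}(R)$. For $R=k[x,y]/(x,y)^2$, with $k$ an infinite field, there is a nonzero such subcategory which contains no nonzero bounded complex.
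\end{maintheorem}

\section{Preliminaries}

In what follows $X$ is a noetherian scheme, possibly non-separated and of infinite dimension. All morphisms of complexes are taken in the derived category $\D(X)$ of $\cO_X$-modules, unless they are called chain maps. We put
\[
 \inf C=\inf\{i:H^i(C)\neq0\},\qquad \Supp C=\bigcup_i\Supp H^i(C),
\]
with $\inf0=+\infty$, and write $\tau_{<n}$, $\tau_{\geq n}$ for the canonical truncations. The subscript $(\coh,W)$ requires coherent cohomology and support in $W$. For $X=\Spec R$ we identify $\D^+_{\coh}(X)$ with $\D^+_{\fg}(R)$, and call finitely generated modules finite. For closed $Z\subseteq X$, the functor $\Gamma_Z$ takes the subsheaf of sections supported in $Z$. It preserves quasi-coherence.

We use three standard facts; for the first two see \cite[Chapter~II, \S\S3 and~7]{RD}.
\begin{enumerate}[label=(F\arabic*)]
\item Each object of $\D^+_{\coh}(X)$ has an \emph{injective representative}, meaning a bounded-below complex of quasi-coherent injective $\cO_X$-modules. Its stalks are complexes of injective modules.
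\item If $A\in\D^-_{\coh}(X)$ and $C\in\D^+_{\coh}(X)$, then $\RsHom(A,C)$ lies in $\D^+_{\coh}(X)$ and has stalks $\RHom_{\cO_{X,x}}(A_x,C_x)$.
\item A quasi-coherent sheaf $N$ is the directed union of its coherent subsheaves. Every finite submodule of $N_x$ is the stalk of one of them.
\end{enumerate}

Our terminology is that of \cite[Definition~2.1]{Zhu}.

\begin{definition}
A family in $\D^+_{\coh}(X)$ is \emph{admissible} if it has a coproduct there. A \emph{relatively localizing} subcategory is a thick subcategory closed under such coproducts, and $\Lex(\mathcal E)$ is the smallest one containing $\mathcal E$. A \emph{Hom-submodule} is a subcategory stable under $\RsHom(A,-)$ for all $A\in\D^-_{\coh}(X)$.
\end{definition}

The next lemma extends part of \cite[Lemmas~2.3 and~2.4]{Zhu} to schemes.

\begin{lemma}\label{lem:admissible}
A family $(C_\lambda)$ is admissible if and only if, for each $n$, only finitely many $\lambda$ satisfy $\inf C_\lambda\leq n$. Its coproduct is then the direct sum in $\D(X)$. For bounded $B$, the projection of this sum onto some finite subsum induces an isomorphism on $\Hom(B,-)$.
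\end{lemma}
\begin{proof}
Under the stated condition the direct sum belongs to $\D^+_{\coh}(X)$, so it is a coproduct there. Conversely, every finite subsum is a retract of a coproduct $C$. Thus $\inf C_\lambda\geq\inf C$, and $\bigoplus_\lambda H^i(C_\lambda)$ embeds in the coherent sheaf $H^i(C)$. This gives the condition. For the last assertion, choose $n$ with $H^{>n}(B)=0$ and keep the summands with $\inf C_\lambda\leq n$.
\end{proof}

By this lemma and (F2), $\D^+_{\coh,W}(X)$ is a relatively localizing Hom-submodule whenever $W$ is specialization closed. We need one more result of Zhu.

\begin{lemma}[{\cite[Lemma~4.1]{Zhu}}]\label{lem:local}
Over a noetherian local ring, a complex $C$ with finite-length cohomology modules and $\inf C\geq a$ is represented by a complex of finite-length modules which vanishes in degrees below $a$.
\end{lemma}
\begin{proof}
We recall the argument. The Matlis dual of $C$ has finite-length cohomology in degrees at most $-a$. It is represented by a complex of modules supported at the maximal ideal \cite[Tag~0955]{Stacks}, and hence by a complex of finite-length modules \cite[Proposition~2.1]{PS21}. Truncate this complex above $-a$ and dualize again.
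\end{proof}

\section{Generation from a tower}

\begin{proposition}\label{prop:tower}
Let $\cL\subseteq\D^+_{\coh}(X)$ be relatively localizing, and let
\[
 \cdots\longrightarrow B_2\xrightarrow{\,b_1\,}B_1\xrightarrow{\,b_0\,}B_0=C
\]
be morphisms in $\D^+_{\coh}(X)$ with $\inf B_n\to\infty$. If $\cone(b_n)\in\cL$ and $\tau_{<n}C\in\cL$ for all $n\geq0$, then $C\in\cL$.
\end{proposition}
\begin{proof}
Put $T_n=\tau_{\geq n}C$, with canonical maps $t_n:T_n\to T_{n+1}$. Let $g_n$ be the composite $B_n\to C\to T_n$. Then
\begin{equation}\label{eq:compatible}
 t_ng_nb_n=g_{n+1}.
\end{equation}
Both $g_n$ and $g_nb_n$ are finite composites of maps with cone in $\cL$. By the octahedral axiom their cones lie in $\cL$.

By Lemma~\ref{lem:admissible}, the coproducts
\[
 B=\bigoplus_{n\geq0}B_n,\qquad B'=\bigoplus_{n\geq0}B_{n+1},\qquad T=\bigoplus_{n\geq0}T_n
\]
are admissible. Consider
\[
 g=\bigoplus_ng_n:B\longrightarrow T,\qquad g'=\bigoplus_ng_nb_n:B'\longrightarrow T.
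\]
Their cones are $\bigoplus_n\cone(g_n)$ and $\bigoplus_n\cone(g_nb_n)$. These coproducts are again admissible, so
\begin{equation}\label{eq:cones}
 \cone(g),\ \cone(g')\in\cL.
\end{equation}

Let $t:T\to T$ have components $t_n$. Let $b:B\to B$ vanish on $B_0$ and have components $b_n:B_{n+1}\to B_n$. Only finitely many summands contribute to a given cohomology sheaf, so each $H^i(t)$ and each $H^i(b)$ is nilpotent. Therefore $1-t$ and $1-b$ are isomorphisms.

Let $\beta:B'\to B$ be the restriction of $1-b$ to the summand $B'$ of $B=C\oplus B'$. Since $1-b$ is an automorphism, $\cone(\beta)\cong C$. On $B_{n+1}$, the map $g\beta$ has the component $-g_nb_n$ into $T_n$ and the component $g_{n+1}$ into $T_{n+1}$. Thus \eqref{eq:compatible} gives
\[
 g\beta=(t-1)g',\qquad\text{so that}\qquad \cone(g\beta)\cong\cone(g').
\]
The octahedral axiom for the composite $g\beta$ now yields a triangle
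\[
 C\longrightarrow\cone(g')\longrightarrow\cone(g)\longrightarrow C[1],
\]
and \eqref{eq:cones} shows that $C\in\cL$.
\end{proof}

For rings, the following consequence is \cite[Lemma~3.2]{Zhu}.

\begin{corollary}\label{cor:termwise}
For specialization-closed $W$, one has $\cM_W\subseteq\Lex(\D^b_{\coh,W}(X))$.
\end{corollary}
\begin{proof}
Apply Proposition~\ref{prop:tower} to the filtration by brutal truncations.
\end{proof}

\section{Approximation by complexes with closed support}

The first lemma produces the layers of a tower. We do not ask that its target be bounded.

\begin{lemma}\label{lem:layer}
Let $C\in\D^+_{\coh}(X)$ with $\inf C\geq a$, and put $Z=\Supp H^a(C)$. There is a triangle
\[
 C'\longrightarrow C\longrightarrow E\longrightarrow C'[1]
\]
with $E\in\D^+_{\coh,Z}(X)$ and $\inf C'\geq a+1$.
\end{lemma}
\begin{proof}
We begin on an affine open $U=\Spec R$. Let $Y\in\D^+_{\fg}(R)$, and let $L\subseteq H=H^a(Y)$ be a submodule killed by $f\in R$. If $K(f^n)$ is the cone of $f^n:R\to R$, then the kernel of $H\to H^a(Y\otimes K(f^n))$ is $f^nH$. For large $n$ we have $(0:_Hf^n)=(0:_Hf^{n+1})$, and then $L\cap f^nH=0$.

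Apply this in turn to generators of the annihilator of $H^a(C|_U)$, each time taking for $L$ the image of $H^a(C|_U)$. We obtain a Koszul complex $K$, with cohomology supported in $Z\cap U$, such that $C|_U\to C|_U\otimes K$ is injective on $H^a$. This map is $\RsHom(p_U,C|_U)$, where $p_U:K^\vee\to\cO_U$ is dual to $\cO_U\to K$.

Choose such a map $p_U$ for each member of a finite affine cover. Let $I$ be an injective representative of $\cO_X$. The cohomology of $K^\vee$ is supported in $Z$, so $p_U$ factors through the local cohomology complex $(\Gamma_ZI)|_U$. The factorization is given by a chain map, because $U$ is affine and $K^\vee$ is a bounded complex of finite free modules. By (F3), there is a bounded subcomplex $A\subseteq\Gamma_ZI$ with coherent terms whose restriction to each $U$ contains the image of this chain map.

Each $p_U$ now factors through the restriction of $A\to I\simeq\cO_X$. Hence $C\to\RsHom(A,C)$ is injective on $H^a$. Put $E=\tau_{\geq a}\RsHom(A,C)$, which lies in $\D^+_{\coh,Z}(X)$ by (F2). The cohomology sequence shows that the fiber $C'$ of $C\to E$ has no cohomology in degrees at most $a$.
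\end{proof}

The second lemma removes a generic point. It sharpens \cite[Lemma~4.4]{Zhu}, in that the source is an actual complex of coherent sheaves.

\begin{lemma}\label{lem:generic}
Let $C\in\D^+_{\coh}(X)$, and let $x\in\Supp C$ have no proper generization in $\Supp C$. There are a complex $Q$ of coherent sheaves supported in $\overline{\{x\}}$, zero in degrees below $\inf C_x$, and a morphism $Q\to C$ which is an isomorphism at $x$.
\end{lemma}
\begin{proof}
Put $Z=\overline{\{x\}}$ and $a=\inf C_x$, and let $I$ be an injective representative of $C$. The cohomology modules of $I_x$ have finite length. By Lemma~\ref{lem:local} and (F1), there is a quasi-isomorphism of complexes $L\to I_x$, where $L$ has finite-length terms and vanishes below $a$. Let $j:\Spec\cO_{X,x}\to X$ be the canonical morphism, and form the termwise fiber product
\[
 N=I\times_{j_*I_x}j_*L.
\]
It is a complex of quasi-coherent sheaves, and the stalk of $N\to I$ at $x$ is $L\to I_x$. Since $L$ has finite-length terms, $(\Gamma_ZN)_x=L$. By (F3), choose coherent subsheaves $G^i\subseteq\Gamma_ZN^i$ with $G^i_x=L^i$, taking $G^i=0$ for $i<a$. The subcomplex $Q\subseteq N$ with $Q^i=G^i+d(G^{i-1})$ has the required properties.
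\end{proof}

\section{Support of arbitrary dimension}

\begin{theorem}\label{thm:generation}
For every specialization-closed $W\subseteq X$,
\[
 \D^+_{\coh,W}(X)=\Lex(\D^b_{\coh,W}(X)).
\]
\end{theorem}
\begin{proof}
Let $\cL$ be the right side, which is contained in the left side. We prove by noetherian induction that
\[
 \D^+_{\coh,W\cap V}(X)\subseteq\cL
\]
for every closed $V\subseteq X$. This is clear for $V=\varnothing$. Let $V\neq\varnothing$ and assume the assertion for all proper closed subsets of $V$. Choose a generic point $x$ of $V$. The set $W'=(W\cap V)\setminus\{x\}$ is specialization closed.

First let $C\in\D^+_{\coh,W'}(X)$, with $\inf C\geq a$. Starting from $B_0=C$, Lemma~\ref{lem:layer} gives triangles
\[
 B_{n+1}\longrightarrow B_n\longrightarrow E_n\longrightarrow B_{n+1}[1],\qquad \inf B_n\geq a+n,
\]
in which $E_n$ is supported in $Z_n=\Supp H^{a+n}(B_n)$. By induction on $n$, every $B_n$ is supported in $W'$. So $Z_n$ is a closed subset of $V$ which lies in $W$ and misses $x$. The induction hypothesis gives $E_n\in\cL$. The truncations $\tau_{<n}C$ lie in $\D^b_{\coh,W}(X)$. Hence $C\in\cL$ by Proposition~\ref{prop:tower}.

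Now let $C\in\D^+_{\coh,W\cap V}(X)$ with $C_x\neq0$. Take $Q\to C$ as in Lemma~\ref{lem:generic}. Then $Q\in\cL$ by Corollary~\ref{cor:termwise}. The cone is supported in $W'$, so it lies in $\cL$ by the first case. Thus $C\in\cL$.
\end{proof}

The classification uses only a small part of the Hom action. The choice of generic bases in its proof follows \cite[Theorem~5.3]{Zhu}.

\begin{theorem}\label{thm:classification}
Let $\cS\subseteq\D^+_{\coh}(X)$ be relatively localizing and stable under $\RsHom(\cO_Y,-)$ for every integral closed subscheme $Y$. Then $\cS=\D^+_{\coh,\Supp\cS}(X)$.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:generation}, it suffices to show that $\cS$ contains every coherent sheaf supported in $\Supp\cS$. If not, let $V\subseteq\Supp\cS$ be a minimal closed set supporting a coherent sheaf outside $\cS$. Let $x$ be a generic point of $V$. Minimality and Theorem~\ref{thm:generation} give $\D^+_{\coh,V\setminus\{x\}}(X)\subseteq\cS$. Consequently:
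\begin{itemize}
\item[($*$)] if a morphism in $\D^+_{\coh,V}(X)$ is an isomorphism at $x$, then its source lies in $\cS$ if and only if its target does.
\end{itemize}

Choose $C\in\cS$ with $C_x\neq0$ and an injective representative $I$ of $C$. Give $Y=\overline{\{x\}}$ its reduced structure. Then $J=\sHom(\cO_Y,I)$ is a complex of quasi-coherent $\cO_Y$-modules and lies in $\cS$. Its stalk $J_x\simeq\RHom(k(x),C_x)$ is not acyclic. Otherwise $\RHom(K,C_x)$ would vanish for the Koszul complex $K$ on generators of the maximal ideal, since $K$ is a finite extension of shifts of $k(x)$. Nakayama's lemma, applied to one generator at a time, would then give $C_x=0$.

By (F3), choose coherent subsheaves $M_n\subseteq\ker d_J^n$ whose stalks at $x$ map isomorphically onto the $k(x)$-vector spaces $H^n(J_x)$. Apply ($*$) to $\bigoplus_nM_n[-n]\to J$ and pass to a summand. We find a coherent sheaf $M\in\cS$, supported in $V$, with $M_x\cong k(x)^r$ and $r\geq1$.

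Let $F$ be any coherent sheaf supported in $V$. Its stalk $F_x$ has finite length. If the length is zero, then $F\in\cS$. If it is one, choose a coherent subsheaf of $F^r\oplus M$ whose stalk is the graph of an isomorphism $F_x^r\cong M_x$. Applying ($*$) to its two projections gives $F^r\in\cS$, so $F\in\cS$. For greater length, lift a proper nonzero submodule of $F_x$ by (F3) and use induction. Thus $F\in\cS$ in all cases, contrary to the choice of $V$.
\end{proof}

Theorems~\ref{thm:generation} and~\ref{thm:classification} together prove Theorem~\ref{main:generation}. We turn to the upper bounds in Theorem~\ref{main:length}.

\begin{proof}[Proof of Theorem~\ref{main:length}\textup{(i)} and~\textup{(iii)}]
For (i) we run the induction of \cite[Theorem~5.1]{Zhu} with Lemma~\ref{lem:generic}, starting from $d=-1$ and $W=\varnothing$. Given $C\in\D^+_{\coh,W}(X)$, let $\Lambda$ be the set of $x\in\Supp C$ with $\dim\overline{\{x\}}=d$. Lemma~\ref{lem:generic} gives $Q(x)\to C$ for each $x\in\Lambda$. Those $x\in\Lambda$ with $\inf C_x\leq n$ are generic points of the closed set $\bigcup_{i\leq n}\Supp H^i(C)$, so they are finite in number. Hence $Q=\bigoplus_{x\in\Lambda}Q(x)$ lies in $\cM_W$. The map $Q\to C$ is an isomorphism at every point whose closure has dimension $d$. By induction, its cone lies in $\cM_W^{(d)}$.

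An admissible family has only countably many nonzero members. Therefore $\bigcup_{\alpha<\omega_1}\cL_\alpha$ is relatively localizing, and (iii) follows from Theorem~\ref{thm:generation}.
\end{proof}

\section{Rings attached to trees and lower bounds}

The rings below are modelled on examples of Nagata \cite[Appendix, Example~1]{Nagata} and Hochster \cite{Hochster}; for transfinite versions of Nagata's example, compare \cite{Gulliksen}. We verify the properties that we need.

For an ordinal $\theta$, let $\T$ be the set of nonempty finite sequences
\[
 v=((\gamma_1,i_1),\dots,(\gamma_n,i_n)),\qquad \theta>\gamma_1>\dots>\gamma_n,\quad i_1,\dots,i_n\in\mathbb N,
\]
ordered by extension, and put $h(v)=\gamma_n$. Write $o$ for the empty sequence and put $h(o)=\theta$. Every chain in $\T$ is finite. If $\gamma<h(v)$, then $v$ has infinitely many immediate successors $u$ with $h(u)=\gamma$.

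Fix an algebraically closed field $k$. To each $v\in\T$ we attach a finitely generated $k$-domain $A_v$, its homogeneous maximal ideal $\n_v$, an integer $e_v\geq2$, and a class
\[
 0\neq\eta_v\in\Ext^{e_v}_{A_v}(k,A_v),\qquad k=A_v/\n_v.
\]
We do so in one of two ways.
\begin{enumerate}[label=(\alph*)]
\item Let $\theta=d\geq1$ be finite and $A_v=k[t^3,t^4,t^5]$. This ring is not Gorenstein at $\n_v$, so $\Ext^e_{A_v}(k,A_v)\neq0$ for infinitely many $e$. Since $\T$ is countable, we can take the $e_v$ pairwise distinct.
\item Let $\theta=\omega_1$. For each sequence $v$ of length one, the set $\{w:w\geq v\}$ is countable; take the $e_w$ pairwise distinct on it. Let $A_w$ be a polynomial ring in $e_w$ variables.
\end{enumerate}
For $F\subseteq\T$ put $P_F=\bigotimes_{v\in F}A_v$, the tensor product being over $k$. Put $P=P_\T$ and $\p_F=\sum_{v\in F}\n_vP$. Tensor products of $k$-domains are domains, so $P$ is a domain and every $\p_F$ is prime. Define
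\[
 S=P\setminus\bigcup_{\sigma\text{ a chain}}\p_\sigma,\qquad R=S^{-1}P.
\]

\begin{lemma}\label{lem:noetherian}
The domain $R$ is noetherian. It has dimension $d$ in case \textup{(a)} and is regular in case \textup{(b)}.
\end{lemma}
\begin{proof}
Let $\q$ be a prime of $P$ disjoint from $S$. For finite $F$, one has $\p_\sigma\cap P_F=\p_{\sigma\cap F}\cap P_F$. By prime avoidance, the finite set of chains $\sigma\subseteq F$ with $\q\cap P_F\subseteq\p_\sigma$ is nonempty. These sets form an inverse system under intersection, so their limit is nonempty. An element of the limit is a chain $\sigma\subseteq\T$, necessarily finite, with $\q\subseteq\p_\sigma$.

The localization of $P$ at $\p_\sigma$ is the localization of the affine domain $P_\sigma\otimes_k\Frac(P_{\T\setminus\sigma})$ at a maximal ideal. It is noetherian, of dimension $|\sigma|$ in case (a), and regular in case (b). The ideals $(\q\cap P_F)P$, for finite $F$, form a directed family of primes inside $\p_\sigma$ with union $\q$. This family therefore has a largest member, and $\q$ is finitely generated. Cohen's theorem shows that $R$ is noetherian. The other assertions follow, since in case (a) the longest chains have $d$ elements.
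\end{proof}

Represent $\eta_v$ by an exact sequence of finite $A_v$-modules
\[
 0\longrightarrow A_v\longrightarrow K_v^0\longrightarrow\cdots\longrightarrow K_v^{e_v-1}\longrightarrow k\longrightarrow0.
\]
This gives a complex $K_v$ and a chain map $A_v\to K_v$, whose fiber is $\pm\eta_v:k[-e_v]\to A_v$. For finite $\rho\subseteq\T$ and $Y\in\D^+_{\fg}(R)$, put
\[
 K_\rho=\Bigl(\bigotimes_{v\in\rho}K_v\Bigr)\otimes_{P_\rho}R,\qquad H_\rho(Y)=\Hom_{\D(R)}(K_\rho,Y),
\]
where the inner tensor product is over $k$. The $K_\rho$ form a direct system of bounded complexes, with $K_\varnothing=R$. Each $H_\rho(Y)$ is a finite $R$-module. For disjoint finite sets $\rho$ and $\pi$, call $Y$ \emph{$(\rho,\pi)$-divisible} if
\[
 \im\bigl(H_{\rho\cup\pi}(Y)\longrightarrow H_\rho(Y)\bigr)\subseteq\p_\pi H_\rho(Y).
\]

\begin{lemma}\label{lem:independent}
\leavevmode
\begin{enumerate}
\item For each finite $R$-module $N$ there is a finite $F\subseteq\T$ such that $\Tor_1^R(N,R/\p_\pi R)=0$ for all finite $\pi$ disjoint from $F$.
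\item Let $E\in\D^b_{\fg}(R)$ and let $\rho$ be finite. Then $E$ is $(\rho,\{w\})$-divisible for all but finitely many $w\in\T$.
\end{enumerate}
\end{lemma}
\begin{proof}
The ring $R$ is the directed union of the noetherian rings $R_F=(S\cap P_F)^{-1}P_F$, for finite $F$. Hence any bounded complex of finite $R$-modules is extended from one over $R_F$ once $F$ is large enough. If $\pi\cap F=\varnothing$, then $R$ is flat over $R_F\otimes_kP_\pi$, because it is a localization of $R_F\otimes_kP_{\T\setminus F}$.

For (i), write $N=N_0\otimes_{R_F}R$. The modules $N_0\otimes_kP_\pi$ and $R_F\otimes_kk$ are Tor-independent over $R_F\otimes_kP_\pi$. Flat base change gives the assertion.

For (ii), choose $F\supseteq\rho$ with $E\simeq E_0\otimes_{R_F}R$. Put $B=(\bigotimes_{v\in\rho}K_v)\otimes_{P_\rho}R_F$ and $H=\Hom_{\D(R_F)}(B,E_0)$. Let $w\notin F$. Resolutions by finite free modules give the K\"unneth isomorphism
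\[
 \RHom_{R_F\otimes_kA_w}(B\otimes_kG,\,E_0\otimes_kA_w)\simeq\RHom_{R_F}(B,E_0)\otimes_k\RHom_{A_w}(G,A_w),
\]
natural in $G\in\D^b_{\fg}(A_w)$. So the morphisms $B\otimes_kA_w\to E_0\otimes_kA_w$ form the module $H\otimes_kA_w$, and precomposition with $1\otimes\eta_w$ sends $\varphi\otimes a$ to $\varphi\otimes a\eta_w$. The annihilator of $\eta_w$ is $\n_w$. Hence the kernel of precomposition is $H\otimes_k\n_w$, and this kernel consists of the morphisms which extend to $B\otimes_kK_w$. By flat base change to $R$, the image of $H_{\rho\cup\{w\}}(E)\to H_\rho(E)$ is $\n_wH_\rho(E)$.
\end{proof}

We now record how far one must move along the tree to make an object divisible. This quantity is subadditive in triangles, and plays the part which the ghost lemma plays in \cite{Rouquier}. For $v\leq u$ in $\T\cup\{o\}$, write $(v,u]$ for the chain $\{w:v<w\leq u\}$.

\begin{definition}
For an ordinal $\lambda$, let $\cP_\lambda$ be the class of $Y\in\D^+_{\fg}(R)$ with the following property. Given an ordinal $\gamma$, an element $v\in\T\cup\{o\}$ with $h(v)\geq\gamma+\lambda$, and finite sets $\rho\subseteq F\subseteq\T$, there is $u\geq v$ such that
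\[
 h(u)\geq\gamma,\qquad (v,u]\cap F=\varnothing,\qquad Y\text{ is }(\rho,(v,u])\text{-divisible}.
\]
\end{definition}

These classes increase with $\lambda$ and are closed under summands.

\begin{lemma}\label{lem:rank}
\leavevmode
\begin{enumerate}
\item $\cM\subseteq\cP_1$.
\item If all finite subsums of an admissible family lie in $\cP_\lambda$, so does its coproduct.
\item If $Y'\to Y\to Y''\to Y'[1]$ is a triangle with $Y'\in\cP_\lambda$ and $Y''\in\cP_\mu$, then $Y\in\cP_{\mu+\lambda}$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $Y\to E$ induces an isomorphism on $H_\rho$ and $E$ is $(\rho,\pi)$-divisible, then so is $Y$. Together with Lemma~\ref{lem:admissible}, this proves (ii). For (i), let $E$ be the quotient of a complex of finite modules by its terms of sufficiently high degree, depending on $\rho$. By Lemma~\ref{lem:independent}(ii), all but finitely many immediate successors $u$ of $v$ with $h(u)=\gamma$ will do.

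For (iii), let $h(v)\geq(\gamma+\mu)+\lambda$ and let $\rho\subseteq F$ be finite. Choose $u'\geq v$ with $h(u')\geq\gamma+\mu$ such that $\pi'=(v,u']$ misses $F$ and $Y'$ is $(\rho,\pi')$-divisible. Put $\rho'=\rho\cup\pi'$. Let $M$ and $N$ be the image and cokernel of $H_{\rho'}(Y)\to H_{\rho'}(Y'')$, and choose a finite $F'\supseteq F\cup\pi'$ as in Lemma~\ref{lem:independent}(i) for $N$. Next choose $u\geq u'$ with $h(u)\geq\gamma$ such that $\pi''=(u',u]$ misses $F'$ and $Y''$ is $(\rho',\pi'')$-divisible. The vanishing of $\Tor_1^R(N,R/\p_{\pi''}R)$ gives
\begin{equation}\label{eq:pure}
 M\cap\p_{\pi''}H_{\rho'}(Y'')=\p_{\pi''}M.
\end{equation}

Suppose that $\varphi\in H_{\rho'}(Y)$ comes from $H_{\rho'\cup\pi''}(Y)$. Its image in $H_{\rho'}(Y'')$ lies in the left side of \eqref{eq:pure}. Hence $\varphi=\varphi_1+\varphi_2$, where $\varphi_1\in\p_{\pi''}H_{\rho'}(Y)$ and $\varphi_2$ comes from $H_{\rho'}(Y')$. In $H_\rho(Y)$, the image of $\varphi_1$ lies in $\p_{\pi''}H_\rho(Y)$ and that of $\varphi_2$ lies in $\p_{\pi'}H_\rho(Y)$. Since $\pi'\cup\pi''=(v,u]$, the object $Y$ is $(\rho,(v,u])$-divisible.
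\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:length}\textup{(ii)} and~\textup{(iv)}]
Let $v=o$ in case (a), and let $v$ have length one in case (b). Form the colimit of complexes
\[
 C(v)=\varinjlim_\rho K_\rho,
\]
where $\rho$ runs over the finite subsets of $\{w:w>v\}$. By the K\"unneth formula, $H^n(C(v))$ is the direct sum of the modules $R/\p_\rho R$ over those $\rho$ with $\sum_{w\in\rho}(e_w-1)=n$. The positive integers $e_w-1$ are distinct, so this sum is finite. Thus $C(v)\in\D^+_{\fg}(R)$, and $H_\varnothing(C(v))=H^0(C(v))=R$.

For $u\geq v$, the generator of $H_\varnothing(C(v))$ extends to the canonical map $K_{(v,u]}\to C(v)$. On the other hand $\p_{(v,u]}R\neq R$, because $(v,u]$ is a chain. So $C(v)$ is never $(\varnothing,(v,u])$-divisible. Taking $\gamma=0$ in the definition, we get
\begin{equation}\label{eq:lower}
 C(v)\notin\cP_{h(v)}.
\end{equation}

In case (a), Lemma~\ref{lem:rank} puts every summand of an object of $\cM^{(d)}$ in $\cP_d$. Since $h(o)=d$, part (ii) follows from \eqref{eq:lower} and Lemma~\ref{lem:noetherian}.

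In case (b), we show by induction that
\[
 \cL_\alpha\subseteq\bigcup_{n<\omega}\cP_{\omega^\alpha\cdot n}\subseteq\cP_{\omega^{\alpha+1}}.
\]
For $\alpha=0$ this holds because $\D^b_{\fg}(R)\subseteq\cM$. Let $\alpha>0$. A finite sum of objects of $\bigcup_{\beta<\alpha}\cL_\beta$ lies in a single $\cL_\beta$, and hence in $\cP_{\omega^\alpha}$. By Lemma~\ref{lem:rank}(ii), the coproducts which generate $\cL_\alpha$ lie in $\cP_{\omega^\alpha}$. Every object of $\cL_\alpha$ is a summand of a finite extension of such coproducts, so Lemma~\ref{lem:rank}(iii) completes the induction. If $\alpha$ is countable, then so is the ordinal $\omega^{\alpha+1}$, and we may choose $v$ with $h(v)=\omega^{\alpha+1}$. By \eqref{eq:lower}, $C(v)\notin\cL_\alpha$.
\end{proof}

\section{The role of the Hom action and a counterexample}

The two results of this section prove Theorem~\ref{main:action}.

\begin{corollary}
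A commutative noetherian ring $R$ is regular if and only if every relatively localizing subcategory of $\D^+_{\fg}(R)$ has the form $\D^+_{\fg,W}(R)$.
\end{corollary}
\begin{proof}
Over a regular ring each $R/\p$ is perfect \cite[Tag~066Z]{Stacks}. So every thick subcategory is stable under $\RHom_R(R/\p,-)$, and Theorem~\ref{thm:classification} applies.

For the converse we use a factorization argument of the kind in \cite[Section~2]{NeemanK}. Let $\cS$ consist of the $C\in\D^+_{\fg}(R)$ such that every map $B\to C$ with $B\in\D^b_{\fg}(R)$ factors through a perfect complex. It contains $R$ and is closed under shifts and summands. By Lemma~\ref{lem:admissible} it is closed under admissible coproducts.

Let $C'\to C\to C''\to C'[1]$ be a triangle with $C',C''\in\cS$, and let $B\to C$ be given. The composite to $C''$ factors through a perfect $P''$. Let $B'$ be the fiber of $B\to P''$. The map $B'\to C$ lifts to $C'$, so it factors through a perfect $P'$. Then $B\to C$ factors through the homotopy pushout of $P'\leftarrow B'\to B$, which is an extension of $P''$ by $P'$ and hence perfect. Thus $\cS$ is relatively localizing with full support. If it equals $\D^+_{\fg}(R)$, then $R/\m$ is perfect for every maximal ideal $\m$, and $R$ is regular.
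\end{proof}

\begin{theorem}
Let $k$ be an infinite field and $R=k[x,y]/(x,y)^2$. There is a relatively localizing subcategory $0\neq\cS\subseteq\D^+_{\fg}(R)$ with $\cS\cap\D^b_{\fg}(R)=0$.
\end{theorem}
\begin{proof}
The sequence $0\to kx\oplus ky\to R\to k\to0$ defines two maps $a,b:k\to k[1]$. They act by precomposition, as operators of degree one, on
\[
 \Phi(C)=\bigoplus_n\Phi^n(C),\qquad \Phi^n(C)=\Hom_{\D(R)}(k[-n],C).
\]
So $\Phi$ is a homological functor to graded modules over the free algebra $k\langle a,b\rangle$. It commutes with shifts and admissible coproducts, and it vanishes on no nonzero object of $\D^+_{\fg}(R)$. There are exact sequences
\begin{equation}\label{eq:connecting}
 H^n(C)\longrightarrow\Phi^n(C)\oplus\Phi^n(C)\xrightarrow{(a,b)}\Phi^{n+1}(C).
\end{equation}

Choose distinct elements $c_0,c_1,\ldots$ of $k$. Let $E$ be the injective hull of $k$, and let
\[
 G=\bigl(E\xrightarrow{x+c_0y}E\xrightarrow{x+c_1y}E\longrightarrow\cdots\bigr)\in\D^+_{\fg}(R)
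\]
start in degree zero. For $n\geq0$, the space $\Phi^n(G)$ is the socle of $E$. Computing the connecting map in \eqref{eq:connecting} shows that $M=\Phi(G)$ has a homogeneous basis $s_0,s_1,\ldots$ with
\[
 as_n=s_{n+1},\qquad bs_n=c_ns_{n+1}.
\]
The module $M$ is generated by $s_0$, and $b-c_0a$ kills $s_n$ only for $n=0$. Hence every nonzero graded map between two shifts of $M$ is an isomorphism.

Let $\mathcal W$ be the class of graded modules with a continuous well-ordered filtration whose factors are zero or shifts of $M$. It is closed under shifts, direct sums and extensions. We claim that it is also closed under kernels and cokernels; this is a transfinite form of Ringel's simplification \cite{Ringel}.

Let $L\in\mathcal W$ have filtration $(L_\beta)$. Call a graded submodule $N\subseteq L$ \emph{good} if, for every $\beta$, the image of $N\cap L_{\beta+1}$ in $L_{\beta+1}/L_\beta$ is zero or everything. In that case the induced filtration shows that $L/N\in\mathcal W$. A union of a chain of good submodules is good. Suppose that $N$ is good and that $g$ is a nonzero map from a shift of $M$ to $L/N$. Since $M$ is cyclic, the first term of the induced filtration containing $\im g$ has a successor index $\beta+1$. The induced map to the corresponding factor is nonzero, hence an isomorphism. So $g$ is injective, and dividing by $\im g$ kills this factor and leaves the others unchanged. The preimage of $\im g$ in $L$ is therefore good.

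Now let $f:L'\to L$ be a map, where $L'\in\mathcal W$ has filtration $(L'_\alpha)$. By transfinite induction, each $f(L'_\alpha)$ is good and each map
\[
 L'_{\alpha+1}/L'_\alpha\longrightarrow L/f(L'_\alpha)
\]
is zero or injective. The kernels of these maps are the factors of the filtration $(L'_\alpha\cap\ker f)$. Thus $\ker f$ and $\coker f$ lie in $\mathcal W$, as claimed.

It follows that $\cS=\{C\in\D^+_{\fg}(R):\Phi(C)\in\mathcal W\}$ is relatively localizing, and it contains $G$. If $0\neq C\in\cS$, then $\Phi(C)$ contains a shift of $M$. Since $bs_n=c_nas_n$, the map $(a,b)$ in \eqref{eq:connecting} fails to be injective in all large degrees. So $H^n(C)\neq0$ for all large $n$, and $C$ is not bounded.
\end{proof}

\end{document}
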